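\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HC}{Harish-Chandra }

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
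\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}
\newtheorem{example}[thr]{Example}

\title{On unitarizability of restrictions of \HC modules to Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Losev attached to a \HC $(\mf g,K)$-module $V$ and a nilpotent element of $\mf k^\perp$ a module $V_\dagger$ over the corresponding finite W-algebra. We prove that $V_\dagger$ is unitarizable whenever $V$ is. This holds for every real form and every nilpotent element, and it confirms an expectation stated by Klyuev [arXiv:2003.11508]. The same result follows for \HC bimodules. The invariant form on $V_\dagger$ is a renormalized limit of the form on $V$ along a ray of large $K$-types.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mc A$ be a $\CN$-algebra with an antilinear antiinvolution $a\mapsto a^*$.

\begin{defn}
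An $\mc A$-module is \emph{unitarizable} if it has a positive definite Hermitian form with $(au,v)=(u,a^*v)$ for all $a\in\mc A$.
\end{defn}

\begin{example}
Let $\mf g$ be a complex semisimple Lie algebra with adjoint group $G$. Let $\sigma$ be the conjugation with respect to a real form, $\theta$ the complexified Cartan involution and $\mf g=\mf k\oplus\mf p$ its eigenspace decomposition. Put $x^*=-\sigma(x)$ and $\tau(x)=-\theta(x)$, and extend both maps to antiinvolutions of $U(\mf g)$. Let $K$ be a connected reductive group with Lie algebra $\mf k$ and a homomorphism to $G$. By a \emph{\HC module} we mean a $(\mf g,K)$-module of finite length. Irreducible unitary representations of connected semisimple Lie groups with finite center, linear or not, correspond to irreducible unitarizable \HC modules.
\end{example}

Let $\chi\in\mf k^\perp\subset\mf g^*$ be nilpotent. The finite W-algebra $\W$ of $\chi$ quantizes the Slodowy slice at $\chi$~\cite{Pr,GG}. Losev constructed an exact restriction functor $V\mapsto V_\dagger$ from \HC modules to \HC $(\W,\tau)$-modules~\cite[6.1]{Lo2015}, and a similar functor for bimodules~\cite{Lo2011}. The module $V_\dagger$ is nonzero exactly when $\chi$ lies in the associated variety of $V$. It is finite-dimensional only when $\chi$ is generic in that variety or lies outside it.

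The algebra $\W$ inherits an antilinear antiinvolution $*$ from the real form. It is the one defined by the real nilpotent orbit that corresponds to $K\chi$ under the Kostant--Sekiguchi bijection; see subsection~\ref{SubSecW}. Real forms of finite W-algebras were considered already in~\cite{BHT}.

Klyuev began the study of unitarizable \HC modules and bimodules over quantized Kleinian singularities in~\cite{Kl}. One of his two motivations was the expectation that $V\mapsto V_\dagger$ preserves unitarizability. The other came from three-dimensional superconformal field theory~\cite{BPR}. The work that followed, such as~\cite{EKRS,Kl2}, classifies positive forms on particular algebras by explicit integral formulas. Such formulas are not available for a general W-algebra. The basic difficulty is that $V_\dagger$ is defined by completing at $\chi$, and the Hermitian form on $V$ does not extend to the completion.

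\begin{rem}
There is a parallel question for rational Cherednik algebras, see~\cite{St}. Shelley-Abrahamson~\cite{SA} proved that the KZ functor for Coxeter groups is compatible with signatures. For real groups, Hodge theory gives unitarity results for $V$ itself~\cite{DM}. We use neither of these methods.
\end{rem}

The paper is arranged as follows. In section~\ref{SecModules} we express $V_\dagger$ through the multiplicity spaces of the $K$-types that lie near one ray. In section~\ref{SecOperators} we study the operators that $U(\mf g)$ induces on these spaces. In section~\ref{SecForms} we show that the forms on these spaces converge after renormalization, and that the limit is positive definite and invariant. Three lemmas about polynomials and operators are proved in the appendix.

Our main result is the following. Let $Q\subset K$ be the reductive centralizer of $\chi$ and $Q_c$ its compact form.

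\begin{thr}
\label{ThrMain}
Suppose that $V$ is a unitarizable \HC $(\mf g,K)$-module and $\chi\in\mf k^\perp$ is nilpotent. Then $V_\dagger$ is a unitarizable $(\W,*)$-module. The form on $V_\dagger$ can be chosen $Q_c$-invariant.
\end{thr}

\begin{cor}
\label{CorBimodules}
Let $\mf g_0$ be a complex semisimple Lie algebra and $\W_0$ the W-algebra of any of its nilpotent elements. Suppose that $M$ is the \HC $U(\mf g_0)$-bimodule of an irreducible unitary representation of the complex group. Then $M_\dagger$ has a positive definite Hermitian form with
\[(au,v)=(u,v\,r(a)),\qquad (ua,v)=(u,r^{-1}(a)v),\qquad a\in\W_0.\]
Here $r$ is an antilinear automorphism of $\W_0$ that does not depend on $M$, and $r^2$ is the parity automorphism.
\end{cor}

\begin{rem}
Define $r(a)=\tau(a)^*$ on $\W$. If $\chi$ is even, then $r$ is an antilinear involution that commutes with $\tau$, and our notion of unitarizability is the one in the introduction of~\cite{Kl}. In general $r^2$ is the parity automorphism, as in the example of the Weyl algebra in~\cite{Kl}.
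\end{rem}

\begin{rem}
If $K\chi$ is open in the associated variety of a unitarizable $V$, the theorem shows that $V_\dagger$ is a semisimple $\W$-module. For smaller orbits it gives infinite-dimensional unitarizable modules. We do not claim that all unitarizable $\W$-modules arise in this way.
\end{rem}

Several tools in the proof are adaptations of classical ones: the step operators of Mickelsson~\cite{Mi}, the Bochner--Kodaira identity, the calculus of Toeplitz operators~\cite{BdMG}, and an inequality of Tr\`eves~\cite{Tr}. We prove the versions that we need.

\section{Harish-Chandra modules over W-algebras}
\label{SecModules}

\subsection{Notation}

For $\chi=0$ there is nothing to prove. Otherwise, after conjugating by $K$, we have $\chi=B(f,\cdot)$ for an $\mf{sl}_2$-triple with $e,f\in\mf p$, $h\in\mf k$ and $\sigma(e)=f$~\cite{Se}. Here $B$ is the positive multiple of the Killing form with $B(e,f)=1$. We have $e^*=-f$ and $h^*=h$. We identify $\mf g^*$ with $\mf g$ using $B$, and give $\mf g$ the inner product $\langle x,y\rangle=-B(x,\theta\sigma y)$.

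Subscripts denote eigenvalues of $\ad h$. Put
\[\mf u=\mf g_{>0},\qquad \mf l=\mf k_0,\qquad \mf n=\mf k_{>0},\qquad \mf a=\mf p_{>2},\qquad \mf m=\mf n\oplus\mf p_{\geq2},\qquad \lambda=B(h,\cdot)|_{\mf l}.\]
Let $L=Z_K(h)$, with compact form $L_c$, and let $N=\exp\mf n$. Then $Q=Z_K(e,h,f)$. We choose positive roots of $\mf k$ so that $h$ is dominant.

By Lemma~\ref{LemDelta} there is a polynomial $\delta\in\Sym^d(\mf p_2)$, $d\geq1$, with $\delta(\chi)=1$, on which $\mf l$ acts by $d\cdot\lambda$. The algebra
\[\mc R=\Sym(\mf p_2)[\delta^{-1}]=\CN[L\chi]=\CN[L/Q]\]
is the algebra of $L_c$-finite functions on $L_c/Q_c$.

We also need the point $E=\exp(e)\chi=B(f+h-e,\cdot)$. It satisfies $E(x^*)=\ovl{E(x)}$. Restriction of functions to $L_cE$ is a surjection $\Sym(\mf g)\to\mc R$. Its kernel $I_0$ is the ideal of the smooth closed subvariety $LE$.

Finally, put $w=\exp(f)\exp(-e)\exp(f)$ and $\iota=\Ad(w)\circ *$. Since $\sigma(w)=w^{-1}$, the map $\iota$ is an antilinear antiinvolution of $U(\mf g)$. It is conjugate to $*$ by the Cayley transform. It preserves the $\ad h$-grading, and $\chi(\iota x)=\ovl{\chi(x)}$. We have $(\iota\tau)^2=\Ad(w^2)$, which acts on $\mf g_i$ by $(-1)^i$.

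\subsection{The restriction functor}
\label{SubSecW}

Let $U_\hbar\subset U(\mf g)[\hbar]$ be generated by $\hbar$ and the elements $\hat x=\hbar x$, $x\in\mf g$. Besides the standard grading $\deg\hat x=\deg\hbar=2$, it has the Kazhdan grading, in which $\deg\hbar=2$ and $\deg\hat x=2-i$ for $x\in\mf g_i$. Let $\mf M$ be the ideal generated by $\hbar$ and all $\hat x-\chi(x)$, and let $U^\wedge$ be the $\mf M$-adic completion. The space $\mf v=[e,\mf g]$ has the symplectic form $\chi([x,y])$, and $\mf m$ is Lagrangian in it. We use the following two results of Losev~\cite{Lo2010,Lo2011,Lo2015}; see also~\cite{LY}.

\begin{enumerate}
\item[(L1)] There is a linear map $\mf v\to\mf MU^\wedge$, $x\mapsto\tilde x$, such that $\tilde x$ has the same differential at $\chi$ as $\hat x$, and $[\tilde x,\tilde y]=\hbar\chi([x,y])$. It is equivariant for the Kazhdan grading, $Z_G(e,h,f)$ and $\tau$. Let $\mathbb A^\wedge$ be the formal Weyl algebra generated by $\tilde{\mf v}$ and $\hbar$, and let $\W^\wedge$ be its centralizer. Then
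\[U^\wedge=\mathbb A^\wedge\,\widehat\otimes_{\CN[[\hbar]]}\,\W^\wedge,\qquad \W^\wedge=\prod_{i\geq0}\W_{\hbar,i},\qquad \W_{\hbar,0}=\CN,\quad \W_{\hbar,1}=0,\]
and $\W=(\bigoplus_i\W_{\hbar,i})/(\hbar-1)$.
\item[(L2)] Let $V$ be a finitely generated $(\mf g,K)$-module with a good $K$-stable filtration, and $V^\wedge$ the completion of its Rees module. Then $V^\wedge=\CN[[\tilde{\mf v}\cap\tilde{\mf p}]]\,\widehat\otimes\,\underline V$, where $\underline V$ is the joint kernel of $\tilde x$, $x\in\mf v\cap\mf k$. The module $V_\dagger$ is obtained from the span of the homogeneous elements of $\underline V$ by setting $\hbar=1$. The functor $V\mapsto V_\dagger$ is exact, and $\gr V_\dagger$ is the restriction of $\gr V$ to the slice $\mathsf S$ cut out by $\tilde{\mf v}$.
\end{enumerate}
In (L2), $\tilde{\mf v}\cap\tilde{\mf p}$ stands for the image of $\mf v\cap\mf p$. A vector of filtration degree $i$ and $h$-weight $j$ has Kazhdan degree $2i-j$; this number may be fractional.

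The map in (L1) is built by successive approximations, and at each step the possible corrections form a nonempty finite-dimensional affine space. The maps $\tau$ and $\iota$, the Kazhdan circle and the compact form of $Z_G(e,h,f)$ generate a compact group. By averaging we may therefore assume that $x\mapsto\tilde x$ also commutes with $\iota$. \emph{We define $*$ on $\W$ to be the map induced by $\iota$.}

Write $\act\colon V\otimes\mf g\to V$ for the action map.

\begin{lem}
\label{LemEv}
There is a natural $Q$-equivariant map $\ev\colon V^{\mf n}\to V_\dagger$ with the following properties.
\begin{enumerate}
\item $\ev(\act\omega)=\ev((1\otimes\chi)\omega)$ for $\omega\in(V\otimes\mf p_{\geq2})^{\mf n}$.
\item A homogeneous $\alpha\in U_\hbar^{\mf u}$ is congruent modulo $\tilde{\mf m}U^\wedge$ to a unique $\ovl\alpha\in\W^\wedge$. At $\hbar=1$ we have $\ev(\alpha v)=\ovl\alpha\ev(v)$.
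\item $\ev$ preserves the Kazhdan filtrations, and $\gr\ev$ is the restriction to $\mathsf S$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\mf m$ the element $\hat x-\chi(x)$ has degree at most $1$. Expand it in monomials with the factors from $\tilde{\mf m}$ on the left. By degrees, every monomial has such a factor. So the elements $\hat x-\chi(x)$ are obtained from the $\tilde x$ by a matrix that is the identity modulo $\mf M$, and they generate the right ideal $\tilde{\mf m}U^\wedge$.

The quotient $U^\wedge/\tilde{\mf m}U^\wedge$ has endomorphism algebra $\W^\wedge$. It is resolved by the Koszul complex of $\tilde{\mf m}$, and it is the zeroth homology of the Chevalley complex of $(\mf m,\chi)$. Choose a graded $Q$-equivariant chain map from the second complex to the first that lifts the identity. It is unique up to homotopy. Both complexes have terms $\Lambda^i\mf m\otimes U^\wedge$, and the map is the identity modulo $\mf M$.

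Tensor these complexes with $V^\wedge$. An $\mf n$-invariant vector $v$ gives the Chevalley cycle $\Lambda^{\rm top}\mf n\otimes v$. Take its image in the Koszul complex, take the coefficient of $\Lambda^{\rm top}\mf n$, and reduce it modulo the $\tilde x$, $x\in\mf v\cap\mf p$. The last two steps give a $\W^\wedge$-linear map to $\underline V$ that kills boundaries. This defines $\ev$.

Property 1 expresses the boundary of $\omega\wedge\Lambda^{\rm top}\mf n$. Multiplication by $\alpha$ is an endomorphism of the Chevalley complex that lifts $\ovl\alpha$, which gives property 2. The diagonal entry of the chain map at $\Lambda^{\rm top}\mf n$ has degree $0$ and constant term $1$. Hence it equals $1$ on $\mathsf S$, which gives property 3.
\end{proof}

\subsection{Large $K$-types}

For a positive integer $n$ put $t=dn$. We say that a statement about $L$-modules holds \emph{in large types} if, for every $R$ and all $n\geq n_0(R)$, it holds in the isotypic components whose highest weight is within $R$ of $t\lambda$.

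Let $M$ be a $K$-module and $H$ a finite-dimensional $LN$-module. By Kostant's theorem~\cite{Ko}, a highest weight $\mu$ of $H^i(\mf n,M)$ with $i>0$ satisfies $(\mu+\rho_{\mf k},\gamma)<0$ for some root $\gamma$ of $\mf n$. Filtering $H$ by $L$-modules we obtain
\begin{equation}
\label{EqKostant}
H^i(\mf n,M\otimes H)=0\quad\text{in large types, for }i>0.
\end{equation}
In particular $(M\otimes H)^{\mf n}$ is exact in $H$ in large types.

\begin{lem}
\label{LemCommutative}
Let $H$ be a finite-dimensional $K$-module and $M=\Sym(\mf p)\otimes H$. In large types,
\[M^{\mf n}/\act(M\otimes\mf a)^{\mf n}=(M/\mf aM)^{\mf n}.\]
Restriction to the slice identifies $(M/\mf aM)^{\mf n}[\delta^{-1}]$ with $\Ind_Q^L(\CN[\mathsf S\cap\mf p]\otimes H)$.

Also, for a finite-dimensional $G$-module $H$, evaluation at $\chi$ maps $(\Sym(\mf g)\otimes H)^{\mf u}$ onto $H$.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{EqKostant} applied to the Koszul resolution $M\otimes\Lambda^\bullet\mf a$. The action map $N\times(\mathsf S\cap\mf p)\to f+\mf p_{\geq-1}$ is \'etale at $(1,f)$ and equivariant for contracting actions of $\CN^\times$. So it is an isomorphism, as in~\cite{GG}. Hence the locus in $\mf p^*$ where $\mf a$ vanishes and $\delta\neq0$ is $LN\times^Q(\mathsf S\cap\mf p)$. This gives the second claim. For the last claim, repeat the argument with $(G,\mf g)$ in place of $(K,\mf p)$.
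\end{proof}

Put
\[P=V^{\mf n},\qquad P'=\act(V\otimes\mf a)^{\mf n},\qquad X=P/P'.\]
Let $\Omega\in(V\otimes\mf p_{\geq2}\otimes\mf p_{\geq2})^{\mf n}$. We can apply its two tensor factors to $V$ in either order, and
\begin{equation}
\label{EqOrder}
\text{the two orders give the same vector.}
\end{equation}
Indeed, the difference is $\act\eta$ with $\eta\in(V\otimes\mf n)^{\mf n}$, and $\act\eta=0$ because $\mf n$ acts on itself with trace zero.

For $x\in\mf p_2=\mf p_{\geq2}/\mf a$ and $v\in P$ of large type, lift $v\otimes x$ to $\omega\in(V\otimes\mf p_{\geq2})^{\mf n}$ and put $b_xv=\act\omega$. By~\eqref{EqKostant} and~\eqref{EqOrder}, the $b_x$ are well-defined commuting operators on $X$ in large types. Elements of $U(\mf g)^{\mf u}$ also act on $X$, and they commute with the $b_x$. Let $X[\delta^{-1}]$ be the space of fractions $\delta^{-n}v$, $n\gg0$, where the types of $v\in X$ stay within a bounded distance of $t\lambda$. It is the direct limit along $\delta(b)$.

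Let $\Gamma=\Ind_Q^LV_\dagger$ be the space of regular functions $s\colon L\to V_\dagger$ with $s(lq)=q^{-1}s(l)$. We call its elements \emph{sections}.

\begin{prop}
\label{PropLimit}
The map $v\mapsto(l\mapsto\ev(l^{-1}v))$ induces an $L$-equivariant isomorphism of $\mc R$-modules $X[\delta^{-1}]\to\Gamma$. An element $\alpha\in U_\hbar^{\mf u}$, taken at $\hbar=1$, acts on $\Gamma$ by $(\alpha s)(l)=\ovl{l^{-1}\alpha}\,s(l)$.
\end{prop}

\begin{proof}
By Lemma~\ref{LemEv} we only have to prove bijectivity. Both sides are right exact functors of a finitely generated $(\mf g,K)$-module $V$. So we may take $V=U(\mf g)\otimes_{U(\mf k)}H$, with $\gr V=M$ as in Lemma~\ref{LemCommutative}. In large types $\gr X$ is a quotient of $(M/\mf aM)^{\mf n}$, whose Kazhdan degrees are bounded below. The composition
\[(M/\mf aM)^{\mf n}[\delta^{-1}]\twoheadrightarrow\gr X[\delta^{-1}]\to\gr\Gamma\]
is bijective by Lemmas~\ref{LemEv} and~\ref{LemCommutative}. The proposition follows.
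\end{proof}

\subsection{A chain of ideals}

We need elements of $U_\hbar$ that represent elements of $\W$ both at $\chi$ and at $E$. Put
\[J_k^\wedge=\mathbb A^\wedge\cdot\prod_{i\geq k}\W_{\hbar,i}\ \ (\text{closed span}),\qquad J_k=U_\hbar\cap J_k^\wedge.\]
These are two-sided ideals, and $J_kJ_l\subset J_{k+l}$. Since $\W_{\hbar,0}=\CN$ and $\W_{\hbar,1}=0$, we have $[U^\wedge,J_k^\wedge]\subset\hbar J_k^\wedge$. So $J_k$ is stable under $G$, and it is graded for both gradings. It is stable under $\iota$, hence under $*$. Taking the constant term in $J_k^\wedge/J_{k+1}^\wedge=\CN[[\mf v]]\otimes\W_{\hbar,k}$ gives a map
\[\pr_k\colon J_k\to\W_{\hbar,k}.\]
Let $I\subset U_\hbar$ be the preimage of $I_0$.

\begin{lem}
\label{LemIdeals}
\begin{enumerate}
\item $J_1=J_2$ is the preimage of the ideal of $\ovl{G\chi}$, and every $\pr_k$ is surjective.
\item $\pr_k(\exp(-e)\cdot a^*)=\pr_k(\exp(-e)\cdot a)^*$ for $a\in J_k$.
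\item There are finitely many $\alpha_i\in J_k^{\mf u}$, homogeneous for both gradings, such that $J_k=\sum_iU_\hbar\alpha_i+IJ_k$.
\item Let $\alpha\in J_k^{\mf u}$ have Kazhdan degree $\kappa$. If $\kappa<k$ then $\ovl\alpha=0$. If $\kappa=k$ then $\ovl\alpha=\pr_k\alpha$. If $\kappa\neq k$ then $\pr_k\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer $\mf g^f$ of $\chi$ acts on the fiber $\W_{\hbar,k}$. Its nilradical changes the Kazhdan degree, so it acts by zero. In particular $\pr_k$ is invariant under $\exp(f)$.

1. We show by induction that $J_k$ generates $J_k^\wedge$. The quotient $U^\wedge/J_1^\wedge$ is the formal symplectic leaf through $\chi$. This gives the case $k=1$ and the description of $J_1$.

Suppose the claim holds for $k$. Then $\mc F=J_k/J_1J_k$ is a $G$-equivariant coherent sheaf on $\ovl{G\chi}$ with completion $J_k^\wedge/J_1^\wedge J_k^\wedge$. The map $\pr_k$ is a surjection from the fiber $\mc F_\chi$ to $\W_{\hbar,k}$, equivariant for the stabilizer of $\chi$. So it extends to a surjection of homogeneous vector bundles on $G\chi$. Its kernel in $\mc F$ consists of the classes of those $a$ for which $\pr_k$ vanishes on $\ad U(\mf g)\,a$. The algebra $\mf g$ acts on $\CN[[\mf v]]\otimes\W_{\hbar,k}$ by first order operators whose symbols span the tangent space. Hence this kernel is $J_{k+1}/J_1J_k$. Its completion is a subbundle of corank $\dim\W_{\hbar,k}$. It lies in the subbundle $J_{k+1}^\wedge/J_1^\wedge J_k^\wedge$ of the same corank, so the two are equal.

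2. Write $a=\exp(e)\cdot a'$. Then $a^*=\exp(f)\cdot a'^*$ and $\exp(-e)\exp(f)=\exp(-f)w$. Hence $\pr_k(\exp(-e)\cdot a^*)=\pr_k(\iota a')=\iota\pr_k(a')$.

3. Let $H\subset J_k$ be a finite-dimensional $G$-submodule that generates $J_k$. By the last claim of Lemma~\ref{LemCommutative}, $J_k^{\mf u}$ spans the fiber of $J_k/\hbar J_k$ at $\chi$. Since $L$ and $\exp(e)$ preserve $J_k^{\mf u}$, the same is true at every point of $LE$. Now apply Nakayama's lemma.

4. The element $\ovl\alpha$ has degree $\kappa$ and lies in $\prod_{i\geq k}\W_{\hbar,i}$, and $\alpha-\ovl\alpha\in\tilde{\mf m}J_k^\wedge$.
\end{proof}

\section{Operators on large $K$-types}
\label{SecOperators}

From now on $V$ is unitarizable. It is a direct sum of irreducible modules, so we assume that it is irreducible. We identify $X$ with the orthogonal complement of $P'$ in $P$ and call its vectors \emph{harmonic}. Let $\Pi$ and $\Pi_X$ be the orthogonal projections onto $P$ and $X$. We specialize
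\[\hbar=1/t=1/(dn)\]
and let $n$ tend to infinity.

\subsection{Semiclassical algebras}

The \emph{window} $V_R=V_R(n)$ is spanned by the vectors of $h$-weight within $R$ of $2t$ that lie in $K$-types with highest weight within $R$ of $t\lambda$. It is finite-dimensional. The windows in $P$ and $X$ are $P\cap V_R$ and $X\cap V_R$.

By an \emph{operator} we mean a sequence of linear maps $Y_n$, defined on each window for $n\geq n_0(R)$, such that $Y_n$ and its adjoint enlarge $R$ by at most a fixed constant. We write $Y=O(\hbar^k)$ if $\|Y\|\leq C_R\hbar^k$ on each window. An inequality between operators means an inequality between their quadratic forms on each window for $n\geq n_0(R)$. Put
\[\|Y\|_\infty=\sup_R\,\limsup_{n\to\infty}\,\|Y_n|_{\text{window }R}\|.\]
The \emph{closure} of a space of operators consists of the operators that, for every $k$, differ from an element of this space by $O(\hbar^k)$.

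\begin{defn}
A \emph{semiclassical algebra} is a closed $*$-algebra $\mc S$ of operators that contains $1$ and $\hbar$, satisfies $[\mc S,\mc S]\subset\hbar\mc S$, and has $\|Y\|_\infty<\infty$ for all $Y\in\mc S$.
\end{defn}

The completion of such an algebra in the seminorm $\|\cdot\|_\infty$ is a commutative $C^*$-algebra. So a Hermitian matrix over $\mc S$ is bounded below by a positive constant if and only if its value at every character of this completion is positive definite.

Let $c$ run over an orthonormal basis of $\mf n$ consisting of eigenvectors of $\ad h$, and let $w_c$ be the eigenvalue of $c$. Write $\Omega_{\mf g},\Omega_{\mf k},\Omega_{\mf l}$ for the Casimir elements. If $x$ runs over an orthonormal basis of $\mf p$, then
\begin{equation}
\label{EqCasimir}
\sum_xxx^*=\Omega_{\mf k}-\Omega_{\mf g},\qquad 2\mc N:=2\sum_cc^*c=\Omega_{\mf k}-\Omega_{\mf l}-\sum_c[c,c^*].
\end{equation}
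The following facts are consequences of~\eqref{EqCasimir} and the formula for the eigenvalues of $\Omega_{\mf k}$ and $\Omega_{\mf l}$.
\begin{itemize}
\item $\|a\|_\infty<\infty$ for $a\in U_\hbar$.
\item The elements of $\mf l^\circ=\{y-t\lambda(y)\mid y\in\mf l\}$ are $O(1)$. The elements of $\mf n$ and $\mf n^*$ are $O(\hbar^{-1/2})$.
\item On vectors whose $h$-weight is smaller by $\ell$ than the highest one in their $K$-type, $\mc N=t\ell+O(1)$. Hence $\mc N\geq t/2$ on $P^\perp=\mf n^*V$.
\end{itemize}
Here $\mf n^*=\mf k_{<0}$ is the image of $\mf n$ under $*$; we use the same notation for $\mf a$.

\subsection{Step operators}

\begin{lem}
\label{LemExpansion}
Let $z\in P$ lie in a window. In the expansions below the inner sums are finite and do not depend on $z$ or $n$, $u\in\mf n^*U(\mf n^*)$, and $y$ is a product of at most $m-1$ elements of $\mf l^\circ$.
\begin{enumerate}
\item For $a\in U_\hbar$ there is an asymptotic expansion
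\[(1-\Pi)az\sim\hbar\sum_cw_c^{-1}c^*[c,a]z+\sum_{m\geq2}\hbar^m\sum ua'yz,\]
where the $a'$ lie in the $K$-module generated by $a$.
\item Let $H$ be a finite-dimensional $LN$-module and $x\in H$. There is a unique $\omega\in(V\otimes H)^{\mf n}$ with $(\Pi\otimes1)\omega=z\otimes x$, and
\[\omega\sim z\otimes x+\sum_{m\geq1}\hbar^m\sum uyz\otimes x'.\]
\end{enumerate}
\end{lem}

\begin{proof}
The vector $(1-\Pi)az$ is the solution in $P^\perp$ of $\mc Nv=\sum_cc^*[c,a]z$. Let $u$ have weight $-\ell$. By~\eqref{EqCasimir}, $[\mc N,u]=t\ell u+\sum u'y'$, where $u'$ has the same weight and degree as $u$, and $y'\in\mf l^\circ+\CN$. Hence
\[\mc N\,ua'yz=t\ell\,ua'yz+\sum_cuc^*[c,a']yz+\sum u'y'a'yz.\]
Move $y'$ past $a'$. The last two sums then have coefficients independent of $t$, and they raise the degree of $u$ or of $y$ by at most one. So the equation can be solved by a Neumann series. The error after $m$ steps is $O(\hbar^{m/2-C})$, and $\mc N\geq t/2$ on $P^\perp$. This proves part 1.

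In part 2, existence and uniqueness follow from~\eqref{EqKostant} by filtering $H$. The vector $\omega$ is killed by $\mc N\otimes1+\sum_cc^*\otimes c$, and the second summand is $O(\hbar^{-1/2})$. So the same Neumann series applies.
\end{proof}

For $a\in U_\hbar$ put $\op(a)=\Pi a\Pi$, an operator on $P$. Then $\op(a)^*=\op(a^*)$. Since $\Pi\mf n^*=0$, Lemma~\ref{LemExpansion} gives
\begin{equation}
\label{EqProduct}
\op(a)\op(b)\sim\op(ab)-\hbar\sum_cw_c^{-1}\op([a,c^*][c,b])+\sum_{m\geq2}\hbar^m\sum\op(a'b')y.
\end{equation}
Here $a',b'$ lie in the $K$-modules generated by $a,b$. Note that $\hbar^my\in\hbar U_\hbar$, and that the last series is $O(\hbar^2)$.

It follows that the closure $\mc S$ of $\op(U_\hbar)$ is a semiclassical algebra, and that $\op$ is multiplicative modulo $\hbar\mc S$. It also follows that the closures $\mc J_k$ of $\op(J_k)$ are $*$-stable ideals of $\mc S$ with
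\begin{equation}
\label{EqJk}
\mc J_k\mc J_l\subset\mc J_{k+l},\qquad[\mc S,\mc J_k]\subset\hbar\mc J_k.
\end{equation}

Write $Z_x=\op(\hat x)$. For $x\in\mf p_{\geq2}$ put $T_xz=\hbar\act\omega$, where $\omega\in(V\otimes\mf p_{\geq2})^{\mf n}$ is the lift of $z\otimes x$. By Lemma~\ref{LemExpansion}, $T_x-Z_x\in\hbar\mc S$. Choose a homogeneous orthonormal basis $\{x_\mu\}$ of $\mf p_{\geq2}$ and put $T_\mu=T_{x_\mu}$. Let $A_1,\dots,A_r$ be the $T_\mu$ with $x_\mu\in\mf a$. For $x_i\in\mf p_2$ put $\beta_i=\Pi_XT_i\Pi_X=\hbar b_{x_i}$. Then $X$ is the joint kernel of the $A_k^*$, and the $T_i^*$ preserve $X$.

Apply~\eqref{EqOrder} to the lift of $z\otimes x_j\otimes x_k$ to $(V\otimes\mf a\otimes\mf a)^{\mf n}$. With Lemma~\ref{LemExpansion} this gives an exact identity
\begin{equation}
\label{EqFirstClass}
[A_j,A_k]=\hbar\sum_lA_lY_{jkl},\qquad Y_{jkl}\in\mc S.
\end{equation}
For $x\in\mf p_{\geq2}$ and $y\in\mf p_i$, $i\geq2$, formula~\eqref{EqProduct} gives
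\begin{equation}
\label{EqLevi}
\hbar^{-1}[T_x^*,T_y]=i\langle y,x\rangle+\sum_cw_c^{-1}\left(Z_{[x,c^*]}^*Z_{[y,c^*]}-Z_{[c,y]}Z_{[c,x]}^*\right)+O(\hbar).
\end{equation}
We used that $B(h,[x^*,y])=i\langle y,x\rangle$. The signs in~\eqref{EqLevi} are what makes the proof work. The first term in the sum is a nonnegative matrix. The second involves only elements of $\mf a$. So for any vectors $\omega_\mu$ in a window of $P$,
\begin{equation}
\label{EqLeviBound}
\sum_{\mu,\nu}\hbar^{-1}([T_\nu^*,T_\mu]\omega_\mu,\omega_\nu)\geq(2-O(\hbar))\sum_\mu\|\omega_\mu\|^2-C_1\sum_{k,\mu}\|A_k^*\omega_\mu\|^2,
\end{equation}
where $C_1$ does not depend on the window.

\subsection{Harmonic vectors}

\begin{prop}
\label{PropBochner}
\begin{enumerate}
\item $\Delta=\hbar^{-1}\sum_kA_kA_k^*$ satisfies $\Delta\geq1$ on $P'$.
\item For harmonic vectors $z_i$ in a window,
\[\sum_{i,j}([\beta_j^*,\beta_i]z_i,z_j)\geq(2\hbar-O(\hbar^2))\sum_i\|z_i\|^2.\]
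\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ have components $z_i\in X$ for $x_i\in\mf p_2$, and components $y_k=A_k^*v$ for $x_k\in\mf a$, where $v\in P$. We have
\[\Bigl\|\sum_\mu T_\mu\omega_\mu\Bigr\|^2=\sum_{\mu,\nu}(T_\nu^*\omega_\mu,T_\mu^*\omega_\nu)+\sum_{\mu,\nu}([T_\nu^*,T_\mu]\omega_\mu,\omega_\nu).\]
In the first sum the mixed terms vanish, since $A_k^*z_i=0$. By~\eqref{EqFirstClass}, $\|A_j^*y_k-A_k^*y_j\|=O(\hbar)\|y\|$. Hence
\[\sum_{j,k}(A_j^*y_k,A_k^*y_j)\geq\sum_{j,k}\|A_j^*y_k\|^2-O(\hbar^2)\|y\|^2.\]
For large $n$ the sum on the right absorbs the negative term coming from~\eqref{EqLeviBound}. Therefore
\[\Bigl\|\sum_iT_iz_i+\sum_kA_kA_k^*v\Bigr\|^2\geq\sum_{i,j}(\beta_j^*z_i,\beta_i^*z_j)+(2\hbar-O(\hbar^2))(\|z\|^2+\|y\|^2).\]
For $z=0$ this gives $\|\Delta v\|^2\geq(\Delta v,v)$, which is part 1. For part 2, choose $v$ so that the vector on the left is harmonic. That vector is then $\sum_i\beta_iz_i$.
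\end{proof}

Part 1 says that
\begin{equation}
\label{EqGap}
\|(1-\Pi_X)v\|^2\leq\hbar^{-1}\sum_k\|A_k^*v\|^2,\qquad v\in P.
\end{equation}
By~\eqref{EqLeviBound} the matrix
\[\mathsf M_{jk}=\hbar^{-1}[A_j^*,A_k]+C_1\delta_{jk}\sum_lA_lA_l^*\]
satisfies $\mathsf M\geq1$ on $P\otimes\mf a$. Let $\mathsf M^{(m)}$ be the sum of the $m$ copies of $\mathsf M$ acting on $P\otimes\mf a^{\otimes m}$. It is $L$-equivariant and at least $1$, so the entries of its inverse are operators. Let $\tilde{\mc S}$ be the closure of the algebra generated by $\mc S$ and these entries, for all $m$. The identity $[\mathsf M^{-1},Y]=-\mathsf M^{-1}[\mathsf M,Y]\mathsf M^{-1}$ shows that $\tilde{\mc S}$ is semiclassical.

\begin{prop}
\label{PropToeplitz}
Let $Y\in\tilde{\mc S}$. Then $(1-\Pi_X)Y\Pi_X$ is $O(\hbar^{1/2})$ and lies in the closure of $\tilde{\mc S}\Pi_X$. The closure $\mc T$ of $\Pi_X\tilde{\mc S}\Pi_X$ is a semiclassical algebra of operators on $X$. The map $Y\mapsto\Pi_XY\Pi_X$ is multiplicative modulo $\hbar\mc T$.
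\end{prop}

\begin{proof}
Let $\mc E^k$ be spanned by the operators $\hbar^pA_{i_1}\cdots A_{i_m}Y'\Pi_X$ with $Y'\in\tilde{\mc S}$, $m\geq1$ and $2p+m\geq k$. Since $A_j^*\Pi_X=0$, we have $A_j^*\tilde{\mc S}\Pi_X\subset\hbar\tilde{\mc S}\Pi_X$. Using this $m$ times, we see that the elements of $\mc E^k$ are $O(\hbar^{k/2})$.

Apply $\Delta$ to $\hbar^p\sum_{\mathbf i}A_{i_1}\cdots A_{i_m}Y_{\mathbf i}\Pi_X$, where $2p+m=k$, and move the factor $A_j^*$ of $\Delta$ to the right. Modulo $\mc E^{k+1}$, the result is the same expression with $(Y_{\mathbf i})$ replaced by $\mathsf M^{(m)}(Y_{\mathbf i})$. Indeed, commuting $A_j^*$ with $Y_{\mathbf i}$ leaves $m+1$ factors $A$. Each reordering loses one factor $A$ and gains one factor $\hbar$; for two factors $A$ this is~\eqref{EqFirstClass}. The term with $C_1$ contributes only to $\mc E^{k+1}$. Hence $\mc E^k\subset\Delta\mc E^k+\mc E^{k+1}$.

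Now $\Delta Y\Pi_X\in\mc E^1$. Iterating and using $\Delta\geq1$ on $P'$, we find that $(1-\Pi_X)Y\Pi_X$ lies in the closure of $\mc E^1$. Finally, $\Pi_XA_j=0$ gives $\Pi_X\tilde{\mc S}\mc E^1\subset\hbar\Pi_X\tilde{\mc S}\Pi_X$. All the claims follow.
\end{proof}

\subsection{Three inequalities}

The operators $\beta_i\in\mc T$ commute. Put
\[\rho=\sum_i\beta_i^*\beta_i,\qquad D=\delta(\beta)^*\delta(\beta).\]
Both are $L$-equivariant, so they preserve windows. On windows of $P$ we have $\Omega_{\mf k}=h^2/2+\text{const}\cdot h+O(1)$. For a unit vector $x\in\mf p_i$ we have $\|\hat xz\|^2-\|\hat x^*z\|^2=(i\hbar+O(\hbar^2))\|z\|^2$. So~\eqref{EqCasimir} gives, for harmonic $z$,
\begin{equation}
\label{EqBall}
2(\rho z,z)+\sum_{x}\|\hat xz\|^2\leq2\bigl(((\hbar h/2)^2+C\hbar)z,z\bigr).
\end{equation}
Here $x$ runs over an orthonormal basis of $\bigoplus_{i\neq\pm2}\mf p_i$, and $C$ does not depend on the window. In particular $\|\rho\|_\infty\leq1$. Together with Proposition~\ref{PropBochner}, this shows that the lemmas of subsection~\ref{SubSecIneq} apply to the $\beta_i$.

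The ideal $I_0$ is generated by $\mf n$, $\mf n^*$, the elements $y-\lambda(y)$ with $y\in\mf l$, the spaces $\mf p_i$ with $i\neq\pm2$, and finitely many real polynomials on $\mf p_2^*$ that generate the ideal of $L_c\chi$. Lift these generators to $U_\hbar$ and apply $\op$. Call the resulting operators $\phi_1,\dots,\phi_q$. Let $\mc I\subset\mc S$ be the ideal generated by them and $\hbar$.

\begin{prop}
\label{PropThree}
\begin{enumerate}
\item $D\leq1+d\hbar(h-2t)+C_0\hbar$, with $C_0$ independent of the window.
\item There is $c_0>0$ such that, for $v$ in a window of $P$,
\[\|\delta(\beta)\Pi_Xv\|^2+c_0\sum_i\|\phi_iv\|^2\leq(1+O(\hbar))\|v\|^2.\]
\item For every $\eps>0$,
\[[\delta(\beta)^*,\delta(\beta)]\geq2d^2\hbar D+2d\hbar(D-\eps)(1-D)-O(\hbar^2).\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_0=|\xi|^{2d}+\frac12(1-|\xi|^2)^2-|\delta(\xi)|^2$. By Lemmas~\ref{LemDelta} and~\ref{LemGarding},
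\[D\leq\rho^d+\tfrac12(1-\rho)^2+C\hbar,\]
with $C$ independent of the window. The right side is convex in $\rho$. So part 1 follows from~\eqref{EqBall}.

Lemma~\ref{LemGarding} still applies after we subtract from $F_0$ a small multiple of the sum of squares of the generators of the ideal of $L_c\chi$. Also $\rho^d+\frac12(1-\rho)^2\leq1-\frac12(1-\rho)+O(\hbar)$. By~\eqref{EqBall}, the term $1-\rho$ controls the generators from $\mf p_i$, $i\neq\pm2$. The generators from $\mf k$ are $O(\hbar)$. Using Proposition~\ref{PropToeplitz} we get part 2 for harmonic $v$. The general case follows by decreasing $c_0$, because $\|\phi_i\|_\infty<\infty$.

By the Leibniz rule and Proposition~\ref{PropBochner},
\[[\delta(\beta)^*,\delta(\beta)]\geq2\hbar\sum_i\partial_i\delta(\beta)^*\partial_i\delta(\beta)-O(\hbar^2).\]
Now apply Lemma~\ref{LemGarding} to $d^{-2}|\partial\delta|^2-|\delta|^2-d^{-1}|\delta|^2(1-|\delta|^2)+\eps d^{-1}F_0$. This is allowed by Lemma~\ref{LemDelta}. Since $F_0(\beta)\leq1-D+O(\hbar)$, we get part 3.
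\end{proof}

\section{Invariant Hermitian forms on the restriction}
\label{SecForms}

Let $s\in\Gamma$ be a nonzero section of $h$-weight $j$. By Proposition~\ref{PropLimit}, for large $n$ the section $\delta^ns$ is represented by a nonzero harmonic vector. These vectors lie in one window and are obtained from each other by applying $\delta(b)$. Divide the $n$-th vector by $\prod_{0<m<n}(dm)^d$ and call the result $s_n$. Then
\[s_{n+1}=\delta(\beta)s_n,\qquad q_n:=\frac{\|s_{n+1}\|^2}{\|s_n\|^2}=\frac{(Ds_n,s_n)}{\|s_n\|^2}.\]
Part 1 of Proposition~\ref{PropThree} gives $q_n\leq1+(dj+C_0)\hbar$. Hence
\begin{equation}
\label{EqUpper}
\|s_n\|=O(\hbar^{-j/2-C_2}),\qquad\text{with $C_2$ independent of $s$.}
\end{equation}

\subsection{A lower bound}

The next proposition is the reason why the limiting form has no kernel.

\begin{prop}
\label{PropLower}
We have $q_n\geq1-O(\hbar)$. In particular $\|s_n\|\geq\hbar^{C}$ for large $n$, with $C$ depending on $s$.
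\end{prop}

\begin{proof}
We first prove that $\limsup q_n>0$. Put $r_n=t^{2d}q_n$. This is the ratio of squared norms before normalization. By the Cauchy--Schwarz inequality, $\|\delta(\beta)^*s_n\|^2\geq(r_{n-1}/r_n)\|\delta(\beta)s_n\|^2$. So Lemma~\ref{LemTreves} gives
\begin{equation}
\label{EqEscape}
c\hbar\sum_i\|\partial_i\delta(\beta)s_n\|^2\leq(1-r_{n-1}/r_n)\|\delta(\beta)s_n\|^2.
\end{equation}
Thus $r_n$ is eventually increasing. It grows at most polynomially, so the nonnegative numbers $\eta_n(s)=\log(r_n/r_{n-1})$ have partial sums $O(\log n)$.

Consider the finitely many nonzero sections $\partial_{i_1}\delta\cdots\partial_{i_k}\delta\cdot\delta^{d-1-k}s$ with $0\leq k\leq d-1$. For infinitely many $n$, all their numbers $\eta_n$ are at most $C/n$. For such $n$, apply~\eqref{EqEscape} to these sections in succession. We get
\[\|\partial_{i_1}\delta(\beta)\cdots\partial_{i_d}\delta(\beta)s_n\|\leq C\|\delta(\beta)^ds_n\|.\]
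By Lemma~\ref{LemDelta}, $\delta^{d-1}$ is a linear combination of the products $\partial_{i_1}\delta\cdots\partial_{i_d}\delta$. So $\|\delta(\beta)^{d-1}s_n\|\leq C\|\delta(\beta)^ds_n\|$ for infinitely many $n$. This proves that $\limsup q_n>0$.

Fix $\eps$ with $0<\eps<\min(\frac18,\frac13\limsup q_n)$. Put $D'=\delta(\beta)\delta(\beta)^*$ and
\[g(x)=x+2d^2\hbar x+2d\hbar(x-\eps)(1-x).\]
Since $D-D'=O(\hbar)$, part 3 of Proposition~\ref{PropThree} gives $D\geq g(D')-O(\hbar^2)$.

Let $\mathbb E$ denote the mean with respect to the normalized spectral measure of $D$ at the vector $s_{n-1}$, where $D$ is formed with $\hbar=1/(dn)$. This measure is supported in $[0,2]$, and $\mathbb Ex=(1-1/n)^{2d}q_{n-1}$. The vector $s_n$ is proportional to $\delta(\beta)s_{n-1}$, and $xg(x)$ is convex on $[0,2]$ for large $n$. Therefore
\[q_n+O(\hbar^2)\geq\frac{\mathbb E(xg(x))}{\mathbb Ex}\geq g(\mathbb Ex).\]
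Substituting $d\hbar=1/n$ we obtain
\[q_n\geq q_{n-1}+\frac2n(q_{n-1}-\eps)(1-q_{n-1})-O(n^{-2}).\]
Start from a large $n$ with $q_n>2\eps$. While the sequence is in $[2\eps,\frac78]$, it increases by at least a constant multiple of $1/n$ at each step. So it passes $\frac78$ and stays above it. After that, using also $q_{n-1}\leq1+O(1/n)$, we have
\[1-q_n\leq\Bigl(1-\frac3{2n}\Bigr)(1-q_{n-1})+O(n^{-2}).\]
This implies $1-q_n\leq C/n$.
\end{proof}

\subsection{Concentration}

We now show that the vectors $s_n$ concentrate on the compact orbit $L_cE$.

\begin{lem}
\label{LemConcentration}
For every $k$ there is $M$ such that $Ys_n=O(\hbar^k)$ for all $Y\in\mc I^M$.
\end{lem}

\begin{proof}
Put $\mu_M(n)=\sum\|\phi_{i_1}\cdots\phi_{i_M}s_n\|^2$, where the sum is over all words of length $M$. Put $\epsilon_M=\sum_{k=1}^M\hbar^{k/2}\mu_{M-k}^{1/2}$.

By Proposition~\ref{PropToeplitz}, $\delta(\beta)\Pi_X=Y\Pi_X+O(\hbar^{M})$ for some $Y\in\tilde{\mc S}$. Let $\phi$ be a word of length $M$. Commuting $Y$ or $A_j^*$ through $\phi$ replaces $k\geq1$ of its letters by a factor in $\hbar^k\tilde{\mc S}$. By~\eqref{EqGap} we get $(1-\Pi_X)\phi s_n=O(\epsilon_M)$, and then
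\[\phi s_{n+1}=\delta(\beta)\Pi_X\phi s_n+O(\epsilon_M+\hbar\mu_M^{1/2}).\]
Changing the value of $\hbar$ in $\phi$ from step $n$ to step $n+1$ produces errors of the same size. Part 2 of Proposition~\ref{PropThree} now gives
\begin{equation}
\label{EqHeat}
c_0\mu_{M+1}(n)\leq\mu_M(n)-\mu_M(n+1)+O(\hbar\mu_M+\mu_M^{1/2}\epsilon_M+\epsilon_M^2).
\end{equation}
By~\eqref{EqUpper} there is $p$ with $\sum_nn^p\mu_0(n)<\infty$. We claim that $\sum_nn^{p+M/3}\mu_M(n)<\infty$ for all $M$. For the induction step, multiply~\eqref{EqHeat} by $n^{p+(M+1)/3}$ and sum over $n$. The difference $\mu_M(n)-\mu_M(n+1)$ is handled by summation by parts. The terms $\hbar^{k/2}(\mu_M\mu_{M-k})^{1/2}$ and $\hbar^k\mu_{M-k}$, $k\geq1$, have finite sums by the Cauchy--Schwarz inequality and the induction hypothesis. This proves the claim.

So $\mu_M=O(\hbar^{p+M/3})$. The ideal $\mc I^M$ is spanned by the elements $\hbar^kY\phi$ with $Y\in\mc S$ and $\phi$ a word of length $M-k$. The lemma follows.
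\end{proof}

Let $\alpha\in J_k^{\mf u}$ have standard degree $2m$ and $h$-weight $i$. Its Kazhdan degree is $\kappa=2m-i$. It preserves $P$ and $P'$, and
\begin{equation}
\label{EqAlpha}
\Pi_X\alpha s_n=\hbar^m(\alpha s)_n.
\end{equation}
The section $\alpha s$ has weight $j+i$. It vanishes if $\kappa<k$, by Lemma~\ref{LemIdeals} and Proposition~\ref{PropLimit}.

\begin{lem}
\label{LemJk}
Let $\alpha_i$ be as in Lemma~\ref{LemIdeals}, and put $m_n=\sum_i\|\Pi_X\alpha_is_n\|$.
\begin{enumerate}
\item For $Y\in\mc J_k$ and every $p$,
\[\|Ys_n\|=O(m_n+\hbar^p),\qquad\|(1-\Pi_X)\alpha_is_n\|=O(\hbar^{1/2}m_n+\hbar^p).\]
\item For $Y\in\mc J_2$ we have $\|Ys_n\|=O(\hbar^{3/4})\|s_n\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in J_k$ be congruent to $\sum u_i\alpha_i$ modulo $IJ_k$. By~\eqref{EqProduct}, $\op(a)$ is congruent to $\sum\op(u_i)\alpha_i$ modulo $\mc I\mc J_k$. Iterating, for any $M$ and $p$ we get
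\begin{equation}
\label{EqNakayama}
\op(a)\in\sum_i(\op(u_i)+\mc I)\alpha_i+\mc I^M+O(\hbar^p).
\end{equation}
By Lemma~\ref{LemConcentration}, $\|Ys_n\|=O(\sum_i\|\alpha_is_n\|+\hbar^p)$ for all $Y\in\mc J_k$.

By~\eqref{EqJk}, $A_l^*\alpha_is_n=[A_l^*,\alpha_i]s_n\in\hbar\mc J_ks_n$. So~\eqref{EqGap} gives
\[\|(1-\Pi_X)\alpha_is_n\|=O\Bigl(\hbar^{1/2}\sum_l\|\alpha_ls_n\|+\hbar^p\Bigr).\]
For large $n$ this implies $\sum_i\|\alpha_is_n\|=O(m_n+\hbar^p)$, and part 1 follows.

By~\eqref{EqUpper} and~\eqref{EqAlpha}, $m_n=O(\hbar^{(k-j)/2-C_2})$, where $C_2$ does not depend on $k$. Let $Y\in\mc J_2$ and let $l$ be a power of $2$. Then $(Y^*Y)^l\in\mc J_{4l}$. Repeated use of the Cauchy--Schwarz inequality and Proposition~\ref{PropLower} give
\[\frac{\|Ys_n\|}{\|s_n\|}\leq\left(\frac{\|(Y^*Y)^ls_n\|}{\|s_n\|}\right)^{1/2l}=O(\hbar^{1-C/l}),\]
with $C$ independent of $l$. Taking $l$ large proves part 2.
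\end{proof}

\subsection{Convergence}

Consider bounded sequences $v_n$ in a window of $P$ such that $\phi_iv_n=O(\hbar^{1/2})$ for all $i$. Let $\mc L$ be the space of such sequences modulo those that are $O(\hbar^{1/2})$. By Proposition~\ref{PropLower} and part 2 of Proposition~\ref{PropThree}, the sequence $s_n/\|s_n\|$ lies in $\mc L$.

The algebra $\tilde{\mc S}$ acts on $\mc L$ by commuting operators, and $\mc S$ acts through $U_\hbar/I=\mc R$. By~\eqref{EqLevi}, $\mathsf M^{(m)}$ acts by an equivariant matrix of functions that is positive definite on $L_cE$. Its determinant is a nonzero constant, so its inverse also has entries in $\mc R$. Hence every element of $\tilde{\mc S}$ acts on $\mc L$ as a function from $\mc R$. By Proposition~\ref{PropToeplitz}, the same holds for elements of $\mc T$ acting on harmonic sequences.

\begin{prop}
\label{PropSharp}
There is $\nu\in\RN$ such that, for every nonzero section $s$ of weight $j$,
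\[q_n=1+(dj+\nu)\hbar+O(\hbar^{3/2}).\]
\end{prop}

\begin{proof}
Let $I_1\subset I_0$ be the ideal generated by the image of $J_2$, the space $\mf b=\mf n+\mf a+\mf n^*+\mf a^*$, and the elements $y-\lambda(y)$, $y\in\mf l$. We claim that $I_0=I_1+I_0^2$.

It is enough to compare tangent spaces at $E$. The Hermitian form $E([x^*,y])$ is negative definite on $\mf n$ and positive definite on $\mf a$. So it is nondegenerate on $\mf n+\mf a$. Since $E$ vanishes on the subalgebra $\mf n+\mf a$, the Kirillov form is nondegenerate on $\mf b$. The space $\mf lE$ is isotropic, is orthogonal to $\mf bE$, and has dimension $\dim\mf p_2$. Also $\dim GE=2\dim\mf m=\dim\mf b+2\dim\mf p_2$. So the orthogonal complement of $(\mf b+\mf l)E$ in $T_E(GE)$ is $\mf lE$. This proves the claim. It follows that $I_0^2\subset I_1^2+I_0^M$ for every $M$.

The $L$-invariant element $F=\delta^*\delta-(h/2)^{2d}+\frac d2\Omega_{\mf g}$ of $\Sym(\mf g)$ vanishes at $E$. Its differential at $E$ is $d(e-f)-dh+d(f+h-e)=0$, where $d$ is the degree of $\delta$. So $F\in I_0^2$.

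Lift $F$ to $U_\hbar$ and compress it to $X$. Elements of $\mf b$ compress to $\hbar\mc T$, and $\Omega_{\mf g}$ acts on $V$ by a scalar. By Proposition~\ref{PropToeplitz} we obtain
\[D=(\hbar h/2)^{2d}+\Pi_X\Bigl(\sum Y_1Y_2Y_3+Y_4\Bigr)\Pi_X+\hbar\Theta.\]
Here $Y_2\in\mc S$, $Y_4\in\mc I^M$ and $\Theta\in\mc T$. Each of $Y_1,Y_3$ either lies in $\mc J_2$ or lies in $\hbar\mf l^\circ$. Take $M$ large. By Proposition~\ref{PropLower} and Lemmas~\ref{LemConcentration} and~\ref{LemJk}, the middle term contributes $O(\hbar^{3/2})$ to $q_n$. The first term contributes $1+dj\hbar+O(\hbar^2)$.

The operator $\Theta$ acts on $s_n/\|s_n\|$ as a function $\varphi\in\mc R$, up to $O(\hbar^{1/2})$. Replacing $s$ by $ls$, $l\in L_c$, does not change $q_n$. The estimates are uniform in $l$, since the $ls$ span a finite-dimensional space. Averaging over $l$ we get the formula, with $\nu$ equal to the mean value of $\varphi$. Any two sections can be treated with the same $M$ and $\Theta$. So $\nu$ does not depend on $s$.
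\end{proof}

\begin{example}
Take a \HC bimodule over $U(\mf{sl}_2)$. Then $d=1$, $\mf a=0$, and $\delta$ acts on highest weight vectors as twice the left multiplication by the positive root vector. The recursion for their norms in~\cite[3.1]{Kl} gives $q_n=1+(j+\frac32)\hbar+O(\hbar^2)$.
\end{example}

\subsection{Proof of the main theorem}

For a section $s$ of weight $j$ put
\[\tilde s_n=\hbar^{(j+\nu/d)/2}s_n,\]
and extend this linearly to $\Gamma$. By Proposition~\ref{PropSharp}, $\|\tilde s_n\|$ has a finite \emph{positive} limit for every nonzero $s$ of fixed weight. Vectors of different weights are orthogonal. So
\[\langle s,s'\rangle=\lim_{n\to\infty}(\tilde s_n,\tilde s'_n)\]
is a positive definite $L_c$-invariant Hermitian form on $\Gamma$.

For $x_i\in\mf p_2$ we have $\widetilde{x_is}=\beta_i\tilde s$. Hence $s\mapsto\tilde s$ is a homomorphism of $\mc R$-modules $\Gamma\to\mc L$. In particular $\langle\varphi s,s'\rangle=\langle s,\ovl\varphi s'\rangle$ for $\varphi\in\mc R$, where the bar is complex conjugation on $L_c/Q_c$. So the form is an $L_c$-invariant functional on $\Gamma\otimes_{\mc R}\ovl\Gamma$. By Frobenius reciprocity,
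\begin{equation}
\label{EqIntegral}
\langle s,s'\rangle=\int_{L_c}(s(l),s'(l))_\dagger\,dl
\end{equation}
for a unique $Q_c$-invariant Hermitian form $(\cdot,\cdot)_\dagger$ on $V_\dagger$. Replacing $s$ and $s'$ by $\varphi s$ for all $\varphi\in\mc R$ shows that this form is positive semidefinite. Its kernel is $Q$-stable, and sections with values in the kernel lie in the kernel of $\langle\cdot,\cdot\rangle$. Hence $(\cdot,\cdot)_\dagger$ is positive definite.

It remains to prove invariance. For $a\in J_k$ define an operator $\mathsf p(a)$ on $\Gamma$ by
\[(\mathsf p(a)s)(l)=\pr_k(\exp(-e)l^{-1}\cdot a)\,s(l).\]
For $u\in U_\hbar$, the operator $\mathsf p(ua)$ is $\mathsf p(a)$ multiplied by the image of $u$ in $\mc R$. We claim that
\begin{equation}
\label{EqSymbol}
\hbar^{-k/2}\op(a)\tilde s_n=\widetilde{(\mathsf p(a)s)}_n+O(\hbar^{1/2}).
\end{equation}
First let $a=\alpha_i$, of Kazhdan degree $\kappa$. By~\eqref{EqAlpha},
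\[\hbar^{-k/2}\Pi_X\alpha_i\tilde s_n=\hbar^{(\kappa-k)/2}\widetilde{(\alpha_is)}_n.\]
By part 4 of Lemma~\ref{LemIdeals} and the invariance of $\alpha_i$ under $\exp(e)$, this equals the right side of~\eqref{EqSymbol}. In particular it is bounded. By Lemma~\ref{LemJk} we may then remove $\Pi_X$ at the cost of $O(\hbar^{1/2})$. So~\eqref{EqSymbol} holds for $a=\alpha_i$. For general $a$ it follows from~\eqref{EqNakayama}, Lemma~\ref{LemConcentration} and the $\mc R$-linearity of $s\mapsto\tilde s$.

Since $\op(a)^*=\op(a^*)$ and $a^*\in J_k$, formula~\eqref{EqSymbol} gives
\[\langle\mathsf p(a)s,s'\rangle=\langle s,\mathsf p(a^*)s'\rangle.\]
We may multiply $s$ by any function from $\mc R$. So the two integrands in~\eqref{EqIntegral} agree at every point of $L_c$. Evaluate them at $l=1$ and use part 2 of Lemma~\ref{LemIdeals}. We get
\[(xv,v')_\dagger=(v,x^*v')_\dagger,\qquad v,v'\in V_\dagger,\]
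for $x=\pr_k(\exp(-e)\cdot a)$. By part 1 of Lemma~\ref{LemIdeals}, these elements span $\W$ as $k$ and $a$ vary. Theorem~\ref{ThrMain} is proved. \qed

\subsection{Harish-Chandra bimodules}

\begin{proof}[Proof of Corollary~\ref{CorBimodules}]
Take $\mf g=\mf g_0\oplus\mf g_0$, let $\theta$ swap the summands, and put $\sigma(x,y)=(\sigma_cy,\sigma_cx)$, where $\sigma_c$ is a compact conjugation of $\mf g_0$. A bimodule is a $\mf g$-module by $(x,y)v=xv-vy$. Choose a triple $e_0,h_0,f_0$ in $\mf g_0$ for the given orbit with $\sigma_ce_0=-f_0$. Put $e=(e_0,-e_0)$, $h=(h_0,h_0)$ and $f=(f_0,-f_0)$.

Then $w=(w_0,w_0^{-1})$, where $w_0$ is the corresponding element for $\mf g_0$. On $U(\mf g)=U(\mf g_0)\otimes U(\mf g_0)^{opp}$ we have
\[\iota(a\otimes b)=r^{-1}(b)\otimes r(a),\qquad r=\Ad(w_0^{-1})\sigma_c,\]
and $r^2=\Ad(w_0^2)$ is the parity automorphism. Choose the map in (L1) to be the product of two copies of an $r$-equivariant map for $\mf g_0$. Then $\W=\W_0\otimes\W_0^{opp}$, and (L2) is the restriction functor of~\cite{Lo2011}. Now apply Theorem~\ref{ThrMain}.
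\end{proof}

\begin{example}
Suppose that $M=U(\mf g_0)/\mc K$ is unitarizable, where $\mc K$ is an ideal. Then $M_\dagger=\W_0/\mc K_\dagger$. The functional $a\mapsto(a,1)$ is a twisted trace on this algebra in the sense of~\cite{Kl}, and it is positive on $a\,r(a)$ for $a\neq0$. For a subregular element in a simply laced type, the central reductions of $\W_0$ quantize the Kleinian singularity of the same type~\cite{Pr}. So their regular bimodules are unitarizable whenever the corresponding central reduction of $U(\mf g_0)$ is. In type $A$ the set of parameters found in~\cite{Kl,EKRS} is larger in general.
\end{example}

\section{Appendix}

\subsection{The polynomial $\delta$}

Put $\mc Z=L_c\chi\subset\mf p_2^*$. We call a real polynomial $F$ on $\mf p_2^*$ \emph{admissible} if it vanishes to second order on $\mc Z$, its Hessian is positive definite in the directions normal to $\mc Z$, and $F>0$ on $\{|\xi|\leq1\}\setminus\mc Z$. The last identity in the next lemma is standard for prehomogeneous vector spaces~\cite{SK}.

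\begin{lem}
\label{LemDelta}
There is $\delta\in\Sym^d(\mf p_2)$, $d\geq1$, with the following properties.
\begin{enumerate}
\item $\delta(\chi)=1$, the algebra $\mf l$ acts on $\delta$ by $d\cdot\lambda$, and $\{\delta\neq0\}=L\chi\cong L/Q$.
\item $F_0=|\xi|^{2d}+\frac12(1-|\xi|^2)^2-|\delta|^2$ is admissible.
\item $d^{-2}|\partial\delta|^2\geq|\delta|^2+d^{-1}|\delta|^2(1-|\delta|^2)$, with equality on $\mc Z$.
\item $\delta^{d-1}$ is a homogeneous polynomial of degree $d$ in the $\partial_i\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit $L\chi$ is open, since $[\mf l,f]=\mf p_{-2}$. For $y\in\mf l$ we have $\langle y\chi,\chi\rangle=-\lambda(y)$. Let $L^1$ be the connected subgroup with Lie algebra $\ker\lambda$. By the Kempf--Ness theorem~\cite{KN}, $L^1\chi$ is closed. So there is a homogeneous $L^1$-invariant $\delta$ of degree $d\geq1$ with $\delta(\chi)=1$. Since $h$ acts on it by $2d$, it transforms by a character $\psi$ of $L$ with differential $d\cdot\lambda$. The cone $L\chi$ over $L^1\chi$ is open and closed in $\{\delta\neq0\}$. This proves part 1.

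For $y=y^*\in\mf l$, Jensen's inequality gives
\[|\exp(y)\chi|^2\geq\exp(-2\lambda(y))=|\delta(\exp(y)\chi)|^{2/d}.\]
The inequality is strict, already in the second order term, unless $y\chi$ is proportional to $\chi$. The radial direction is controlled by $(1-|\xi|^2)^2$. Since $L=L_c\exp\{y=y^*\}$, we get part 2. In the same way $|le|\geq|\psi(l)|^{1/d}$ for $l\in L$.

We have $\delta(l\chi)=\psi(l)^{-1}$ and $\partial\delta(l\chi)=d\,\psi(l)^{-1}le$. Hence $d^{-2}|\partial\delta|^2\geq|\delta|^{2-2/d}$, with equality on $\mc Z$. Part 3 follows from $x^{-1/d}\geq1+(1-x)/d$ for $x>0$. Finally, the polynomial $\delta^\vee$ on $\mf p_2$ that is conjugate to $\delta$ satisfies $\delta^\vee(le)=\psi(l)$. So $\delta^\vee(\partial\delta/d)=\delta^{d-1}$.
\end{proof}

\subsection{Two operator inequalities}
\label{SubSecIneq}

Let $\mc T$ be a semiclassical algebra. Let $\beta_i\in\mc T$ be commuting elements indexed by an orthonormal basis of $\mf p_2$, with $\|\sum\beta_i^*\beta_i\|_\infty\leq1$. For a real polynomial $F$ on $\mf p_2^*$, let $F(\beta)$ be a Hermitian operator obtained by substituting $\beta_i,\beta_i^*$ for the coordinates and their conjugates. It is well defined modulo $\hbar\mc T$. The first lemma is a form of the sharp G{\aa}rding inequality.

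\begin{lem}
\label{LemGarding}
If $F$ is admissible, then $F(\beta)\geq-C\hbar$, with $C$ independent of the window.
\end{lem}

\begin{proof}
Let $\varphi=(\varphi_1,\dots,\varphi_p)$ generate the ideal of $\mc Z$ in the ring of real polynomials. The complexified quotient is the smooth algebra $\mc R$. So $F$ lies in the square of this ideal: $F=\varphi^{T}\mathsf F\varphi$ for a symmetric polynomial matrix $\mathsf F$.

Fix a point $\xi$ of the unit ball. Let $N_\xi\subset\RN^p$ be the space of values at $\xi$ of the polynomial vectors $v$ with $v\cdot\varphi=0$. If $\xi\notin\mc Z$, then $N_\xi^\perp=\RN\varphi(\xi)$. If $\xi\in\mc Z$, then $N_\xi^\perp$ is the image of the differential of $\varphi$. In both cases $\mathsf F(\xi)$ is positive definite on $N_\xi^\perp$. Adding large multiples of matrices $vv^T$ with $v\cdot\varphi=0$, we can make $\mathsf F(\xi)$ positive definite without changing $F$.

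Patch these local choices with polynomials that sum to $1$ and approximate a partition of unity. We obtain a matrix $\mathsf F$ that is positive definite on the whole ball. Every character of $\mc T$ sends $\beta$ to a point of the ball. So $\mathsf F(\beta)\geq0$, and hence $\varphi(\beta)^T\mathsf F(\beta)\varphi(\beta)\geq0$. This operator differs from $F(\beta)$ by $\hbar Y$ with $Y\in\mc T$. Take $C=\|Y\|_\infty+1$.
\end{proof}

For the Weyl algebra the next lemma follows from an identity of Tr\`eves~\cite{Tr}. What matters is that it has no additive error term.

\begin{lem}
\label{LemTreves}
Suppose that the matrix $(\hbar^{-1}[\beta_j^*,\beta_i])$ is bounded below by a positive constant. Then for every polynomial $p\in\Sym(\mf p_2)$ there is $c>0$ such that
\[[p(\beta)^*,p(\beta)]\geq c\hbar\sum_i\partial_ip(\beta)^*\partial_ip(\beta).\]
\end{lem}

\begin{proof}
For formal variables $z,\zeta$ define $C(z,\zeta)=\sum C_{\alpha\gamma}z^\alpha\zeta^\gamma$ by
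\[\exp(\zeta\cdot\beta^*)\exp(z\cdot\beta)=\exp(z\cdot\beta)\,C(z,\zeta)\exp(\zeta\cdot\beta^*).\]
Then $C(z,0)=C(0,\zeta)=1$. Applying $p(\partial_z)\ovl p(\partial_\zeta)$ at the origin gives
\begin{equation}
\label{EqNormalOrder}
p(\beta)^*p(\beta)=p(\beta)p(\beta)^*+\sum_{\alpha,\gamma\neq0}\partial^\alpha p(\beta)\,C_{\alpha\gamma}\,\partial^\gamma p(\beta)^*.
\end{equation}
By the Campbell--Hausdorff formula, $\log C$ is $\sum z_i\zeta_j[\beta_j^*,\beta_i]$ plus Lie monomials of length $k\geq3$, whose coefficients lie in $\hbar^{k-1}\mc T$. So, up to $O(\hbar^{1/2})$, the operator $\hbar^{-(|\alpha|+|\gamma|)/2}C_{\alpha\gamma}$ is the coefficient of $z^\alpha\zeta^\gamma$ in
\[\exp\Bigl(\sum_{i,j}z_i\zeta_j\hbar^{-1}[\beta_j^*,\beta_i]\Bigr).\]
At each character of $\mc T$ these coefficients form the Gram matrix of the symmetric powers of a positive definite form. Therefore the last sum in~\eqref{EqNormalOrder} is bounded above and below by positive multiples of
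\[\sum_{\alpha\neq0}\hbar^{|\alpha|}\,\partial^\alpha p(\beta)\,\partial^\alpha p(\beta)^*.\]
Use the lower bound for $p$ and the upper bound for each $\partial_ip$. The lemma follows.
\end{proof}

\end{document}
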